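\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{n,k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Critical points and rearrangement for the $k$-plane transform]{Critical points and rearrangement for inequalities\\ of the $k$-plane transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le q\le n+1$ and $p=\frac{nq}{n-k+kq}$, the $k$-plane transform $T$ maps $L^p(\R^n)$ to $L^q$. Flock proved that the nonnegative critical points of $\|Tf\|_q/\|f\|_p$ are smooth when $q-1$ and $\frac1{p-1}$ are integers.

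We classify these critical points. If $1<q<n+1$, and $q$ is an integer or $q\ge k+1$, then up to translation, dilation and scalar multiplication the only one is $(1+|x|^2)^{-\frac{n-k}{2(p-1)}}$. No arithmetic condition on $p$ is needed.

We also prove the rearrangement conjecture of Baernstein and Loss, $\|Tf\|_q\le\|Tf^*\|_q$, for the X-ray transform in every dimension and for every real $q\in[1,n+1]$. The range $1<q<2$ requires a separate argument, which also applies to $2$-planes.
\end{abstract}

\maketitle

\section{Introduction}

Behind a sharp integral inequality there is a nonlinear equation, and one would like to know all of its positive solutions. For the conformally invariant Hardy--Littlewood--Sobolev inequality, Lieb \cite{Lieb} found the extremizers. Two decades later Chen, Li and Ou \cite{CLO} and Li \cite{Li} showed that there are no other positive critical points. We take up the same problem for the $k$-plane transform.

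For $1\le k\le n-1$, this transform $T=T_{n,k}$ sends a function on $\R^n$ to its integrals over the affine $k$-planes. It is the X-ray transform if $k=1$ and the Radon transform if $k=n-1$. By work of Oberlin and Stein, Drury and Christ \cite{OS,Drury,C84},
\begin{equation}\label{LpLq}
\|Tf\|_{L^q(\M)}\le C\|f\|_{L^p(\R^n)},\qquad 1\le q\le n+1,\quad p=\frac{nq}{n-k+kq}.
\end{equation}

Baernstein and Loss \cite{BL} made two conjectures about \eqref{LpLq}. The first is that for $q>1$ the optimal constant is attained at
\begin{equation}\label{bubble}
(1+|x|^2)^{-\beta},\qquad \beta=\frac{n-k}{2(p-1)}.
\end{equation}
This has been proved for $q=2$, for $k=2$ with $q$ an integer \cite{BL}, and for $q=n+1$ \cite{C14,Drouot,F16}. The second is that symmetric decreasing rearrangement $f\mapsto f^*$ satisfies
\begin{equation}\label{rearr}
\|Tf\|_{L^q(\M)}\le\|Tf^*\|_{L^q(\M)},\qquad f\ge0.
\end{equation}
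This holds for integer $q$ \cite{C84,BL}. The non-integer case is recorded as open in \cite{F25}.

Less is known about critical points. The case $q=2$ is covered by \cite{CLO,Li}. Building on Christ and Xue \cite{CX}, Flock \cite{F25} showed that nonnegative critical points are smooth and have some extra decay whenever $q-1$ and $\frac1{p-1}$ are both integers. For the Radon transform at $q=n+1$, Christ \cite{C14} asked whether they are all extremizers; see Galanos \cite{Gal} for recent partial results on radial functions in the plane. Our first theorem finds all of them, in a range that contains every non-endpoint exponent of \cite{F25}.

\begin{thm}\label{thm:main}
Let $1\le k\le n-1$ and $1<q<n+1$. Suppose that $q$ is an integer or that $q\ge k+1$. Then every nonnegative critical point $0\ne f\in L^p(\R^n)$ of $\|Tf\|_q/\|f\|_p$ has the form
\[
f(x)=c\,(\tau+|x-x_0|^2)^{-\beta},\qquad c,\tau>0,\quad x_0\in\R^n.
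\]
\end{thm}

Our second theorem settles the rearrangement conjecture for the X-ray transform.

\begin{thm}\label{thm:rearr}
Inequality \eqref{rearr} holds for all nonnegative $f\in L^p(\R^n)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k\le2$ and $1\le q\le2$;
\item[(b)] $k$ is arbitrary and $k+1\le q\le n+1$.
\end{enumerate}
In particular, for $k=1$ it holds for all $n\ge2$ and all $q\in[1,n+1]$.
\end{thm}

The proof of Theorem \ref{thm:main} has three steps. First, a compactness argument gives each critical point one weighted derivative. It uses weights built from the critical point itself, and needs no multilinear structure.

Second, we deform the critical point by the continuous Steiner symmetrization of Rogers \cite{Rogers}, Brascamp, Lieb and Luttinger \cite{BLL} and Brock \cite{Brock}. Criticality forces $\|Tf\|_q$ to gain only $o(s)$ in time $s$, whereas an asymmetric function gains a multiple of $s$. This strategy goes back to Brock. It was used by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} for aggregation equations, and by Milman, Shabelman and Yehudayoff \cite{MSY} for the intersection body operator, which is the closest precedent. To obtain the linear gain for real $q$ we prove an exact monotonicity formula, Lemma \ref{lem:formula}. Passing from integer to real powers of a sum of sliding Gaussians is an idea of Bennett, Carbery and Tao \cite{BCT}, and adding two dimensions to produce a sign is reminiscent of Bezdek and Connelly \cite{BC}.

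Third, we identify the radial solutions. For $q<n+1$ the inequality has no projective symmetry. Nevertheless, an infinitesimal projective transformation of a \emph{radial} solution still solves the linearized equation. A Perron--Frobenius argument makes it a multiple of an infinitesimal translation, and this is a first order differential equation for the profile.

The monotonicity formula also gives Theorem \ref{thm:rearr}(b). For $1<q<2$ it contains a term of the wrong sign, so (a) is proved differently. We truncate $Tf$, back-project, and rearrange the resulting potential. The model is Mattila's bound for the mean size of projections in terms of Riesz capacity \cite{Mattila}.

Some cases remain open here. Theorem \ref{thm:main} does not cover non-integer $q<k+1$ or the endpoint $q=n+1$; for these exponents we classify only the radial nonincreasing critical points. We do not prove \eqref{rearr} for $k=2$ and $2<q<3$, or for $k\ge3$ and non-integer $q<k+1$.

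\subsection*{Definitions and notation}
A point of $\M$ is a plane $y+\theta$, where $\theta$ is a $k$-dimensional subspace and $y\in\theta^\perp$. We give $\M$ the measure $dy\,d\theta$, with $d\theta$ the invariant probability measure. Then
\[
Tf(\theta,y)=\int_\theta f(y+z)\,dz,\qquad T^*g(x)=\int g(\theta,P_{\theta^\perp}x)\,d\theta ,
\]
and $\int Tf=\int f$. We use the classical identities \cite{Helgason}
\begin{equation}\label{TT}
T^*Tf=c\,|x|^{k-n}*f,\qquad \|Tf\|_2^2=c_0\int|\hat f(\xi)|^2|\xi|^{-k}\,d\xi .
\end{equation}

If $q>1$ then $1<p<q$. A nonnegative critical point satisfies $f^{p-1}=\Lambda\, T^*[(Tf)^{q-1}]$ for some $\Lambda>0$. After multiplying $f$ by a constant we may assume
\begin{equation}\label{EL}
f^{p-1}=T^*\big[(Tf)^{q-1}\big].
\end{equation}
A \emph{solution} will mean a nonnegative, nonzero $f\in L^p(\R^n)$ satisfying \eqref{EL} almost everywhere. The set of solutions is preserved by rigid motions and by the dilations $f\mapsto t^{n/p}f(t\,\cdot)$.

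\subsection*{Results}
The radial part of the classification holds for every exponent.

\begin{thm}\label{thm:radial}
Let $1\le k\le n-1$ and $1<q\le n+1$. Every radial nonincreasing solution has the form $c\,(\tau+|x|^2)^{-\beta}$ with $c,\tau>0$.
\end{thm}

Together with the existence theorem of \cite{F25}, this gives the first conjecture wherever the second is available.

\begin{cor}\label{cor}
Let $1<q\le n+1$ be an integer, or let $q>1$ be as in Theorem \ref{thm:rearr}. Then \eqref{bubble} is an extremizer of \eqref{LpLq}. In the range of Theorem \ref{thm:main}, every nonnegative critical point is an extremizer.
\end{cor}

Below, $C$ and $c$ are positive constants that may change from line to line. In Sections \ref{sec:weighted}, \ref{sec:smoothing} and \ref{sec:radial}, $q$ is any number in $(1,n+1]$.

\section{Weighted inequalities}\label{sec:weighted}

We start with a lower bound, which allows solutions to serve as weights.

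\begin{lem}\label{lem:positive}
If $f$ is a solution, then $f>0$ and $Tf>0$ almost everywhere. If $q\ge2$, then $f$ is bounded below by a positive constant on each compact set.
\end{lem}

\begin{proof}
By \eqref{TT}, $T^*Tf\ge c(1+|x|)^{k-n}$. Hence the right side of \eqref{EL} is positive. Since $T^*$ is an average, for $q\ge2$ Jensen's inequality gives $f^{p-1}\ge(T^*Tf)^{q-1}$.
\end{proof}

\begin{lem}\label{lem:weighted}
Let $u$ be a sum of two solutions, let $V=Tu$, and put $P\phi=T(u\phi)/V$. There are exponents $r_0<2<r_1$ and a constant $C$, depending only on $n,k,q$, such that
\[
\|P\phi\|_{L^2(V^q)}\le C\|\phi\|_{L^{r_0}(u^p)},\qquad
\|P\phi\|_{L^{r_1}(V^q)}\le C\|\phi\|_{L^{2}(u^p)}.
\]
\end{lem}

\begin{proof}
The operator $P$ is a contraction on $L^\infty$. By \eqref{EL} we have $T^*(V^{q-1})\le Cu^{p-1}$, so $P$ maps $L^1(u^p)$ to $L^1(V^q)$. By \eqref{LpLq} it maps $L^p(u^p)$ to $L^q(V^q)$. The Riesz--Thorin theorem gives bounds on the triangle with vertices $(0,0)$, $(1,1)$ and $(\frac1p,\frac1q)$. As $p<q$, this triangle contains all points below the diagonal that are close enough to $(\frac12,\frac12)$.
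\end{proof}

\section{Smoothing}\label{sec:smoothing}

The following is all the regularity we need.

\begin{prop}\label{prop:smooth}
If $f$ is a solution, then $f^{p/2}\in H^1(\R^n)$ and $|x|\,\nabla f^{p/2}\in L^2(\R^n)$. In particular $(1+|x|)\nabla f^p\in L^1(\R^n)$.
\end{prop}

\begin{proof}
Let $f_s$ be one of the families of solutions
\[
f(x+se),\qquad f(e^{sB}x)\ \text{ with $B$ skew},\qquad e^{sn/p}f(e^sx).
\]
Put $h_s=f_s-f$, $u_s=f_s+f$, $V_s=Tu_s$ and $\phi_s=h_s/u_s$. Let $P_s$ be the operator of Lemma \ref{lem:weighted} for $u_s$, and set $\delta_s=\|\phi_s\|_{L^2(u_s^p)}$. We claim that $\delta_s=O(|s|)$ as $s\to0$.

For fixed $\gamma>0$ and $a,b>0$, the quantity $(a^\gamma-b^\gamma)(a-b)$ is comparable to $(a+b)^{\gamma-1}(a-b)^2$. Therefore \eqref{EL} gives
\begin{equation}\label{delta}
\begin{split}
\delta_s^2\le C\int(f_s^{p-1}-f^{p-1})h_s&=C\int\big((Tf_s)^{q-1}-(Tf)^{q-1}\big)Th_s\\
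&\le C\|P_s\phi_s\|_{L^2(V_s^q)}^2 .
\end{split}
\end{equation}
Suppose that $\delta_s/|s|\to\infty$ along a sequence $s_j\to0$, and index all objects by $j$. Then $u_j\to2f$ in $L^p$ and $V_j\to2Tf$ in $L^q$. We may assume that $u_j\to2f$ almost everywhere.

The functions $w_j=u_j^{p/2}\phi_j/\delta_j$ are unit vectors in $L^2$, and we first show that they tend weakly to zero. We have $\int h_s\varphi=O(|s|)$ for each test function $\varphi$. Hence
\[
u_j^{1-p/2}w_j=h_j/\delta_j\longrightarrow0
\]
in the sense of distributions. Also $u_j^{1-p/2}\to(2f)^{1-p/2}$ in $L^2_{\rm loc}$. For $p\le2$ this follows from convergence in $L^p$. For $p>2$ we have $q>2$, and it follows from Lemma \ref{lem:positive} and bounded convergence. So every weak limit $w$ of $w_j$ satisfies $f^{1-p/2}w=0$, that is, $w=0$.

Fix $\epsilon>0$. By Egorov's theorem there is a bounded set $K$ such that $\int_{K^c}f^p<\epsilon$, $u_j\to2f$ uniformly on $K$, and $f$ lies between two positive constants on $K$. Since $V_j$ converges in $L^q$, there is $R>1$ such that the sets $Z_j=\{V_j\notin[R^{-1},R]\}$ satisfy $\int_{Z_j}V_j^q<\epsilon$ for all $j$. For large $j$, Lemma \ref{lem:weighted} and H\"older's inequality give
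\begin{align*}
\|P_j(\phi_j\one_{K^c})\|_{L^2(V_j^q)}&\le C\epsilon^{1/r_0-1/2}\delta_j,\\
\|\one_{Z_j}P_j(\phi_j\one_K)\|_{L^2(V_j^q)}&\le C\epsilon^{1/2-1/r_1}\delta_j,
\end{align*}
with $C$ independent of $\epsilon$. The remaining piece satisfies
\[
\|\one_{Z_j^c}P_j(\phi_j\one_K)\|_{L^2(V_j^q)}^2\le R^{|q-2|}\,\|T(h_j\one_K)\|_2^2 .
\]
The functions $h_j\one_K/\delta_j=u_j^{1-p/2}\one_Kw_j$ are supported in a fixed ball and tend weakly to zero in $L^2$. Their Fourier transforms are thus bounded in $L^2\cap L^\infty$ and tend to zero pointwise. Since $0<k<n$, \eqref{TT} shows that $\|T(h_j\one_K)\|_2=o(\delta_j)$. For small $\epsilon$ these three bounds contradict \eqref{delta}. The claim is proved.

Put $v=f^{p/2}$. We have $\|f_s^{p/2}-v\|_2\le C\delta_s=O(|s|)$. Applied to the three families, this shows that $\partial_iv$, $(x_i\partial_j-x_j\partial_i)v$ and $x\cdot\nabla v+\frac n2v$ belong to $L^2$. Finally,
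\[
|x|^2|\nabla v|^2=(x\cdot\nabla v)^2+\sum_{i<j}(x_i\partial_jv-x_j\partial_iv)^2 .\qedhere
\]
\end{proof}

\section{Continuous symmetrization}\label{sec:steiner}

Let $A\subset\R$ be a finite union of disjoint compact intervals of positive length, called its components. Define $A(s)$ for $s\ge0$ as follows. Each component keeps its length while its midpoint moves according to $\dot c=-c$. Components that touch are merged, and the motion continues. Then $|A(s)|=|A|$, and $A(s)$ tends to the centered interval of that length as $s\to\infty$. The properties $A\supset[-R,R]$ and $A\subset[-R,R]$ are both preserved.

Endpoints move with speed $|c|$. The sum of $|c|$ over the components does not increase, because a merged midpoint is a convex combination of the old ones. Hence
\begin{equation}\label{speed}
|A(s)\triangle A|\le s\sum_{y\in\partial A}|y| .
\end{equation}

Write $x=(z,y)\in\R^{n-1}\times\R$. Call a nonnegative $f\in L^p$ \emph{admissible} if, for almost every $(z,\ell)\in\R^{n-1}\times(0,\infty)$, the set $A_{z,\ell}=\{y:f(z,y)>\ell\}$ agrees up to a null set with such a finite union, possibly empty. In that case put
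\[
f^s(z,y)=\int_0^\infty\one_{A_{z,\ell}(s)}(y)\,d\ell .
\]

\begin{prop}\label{prop:upper}
Every solution $f$ is admissible, and $\|Tf^s\|_q^q\le\|Tf\|_q^q+o(s)$ as $s\downarrow0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:smooth}, $f^p(z,\cdot)\in W^{1,1}(\R)$ for almost every $z$. The area formula shows that almost every level set of this function is finite, so $f$ is admissible. Let
\[
E_\ell^+=\{(z,y):y\in A_{z,\ell}(s)\setminus A_{z,\ell}\},\qquad
E_\ell^-=\{(z,y):y\in A_{z,\ell}\setminus A_{z,\ell}(s)\}.
\]
These sets have equal measure. By \eqref{speed} and the area formula,
\begin{equation}\label{moved}
\int_0^\infty p\ell^{p-1}\big(|E_\ell^+|+|E_\ell^-|\big)\,d\ell\le s\int_{\R^n}|y|\,|\partial_yf^p|\le Cs .
\end{equation}

Put $h_\pm=\int_0^\infty\one_{E_\ell^\pm}\,d\ell$, so that $f^s-f=h_+-h_-$. For any $S\subset(0,\infty)$ we have $|S|^p\le\int_Sp\ell^{p-1}d\ell$. Thus \eqref{moved} gives $\|h_\pm\|_p^p\le Cs$. Since $f\le\ell$ on $E_\ell^+$ and $f>\ell$ on $E_\ell^-$, we also have
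\[
\int f^{p-1}h_+\le Cs,\qquad \int f^{p-1}h_+\le\int f^{p-1}h_- .
\]

For $0<\epsilon<1$, $a\ge0$ and $b\in\R$,
\[
|a+b|^q\le a^q+qa^{q-1}b+\epsilon a^{q-1}|b|+C_\epsilon|b|^q .
\]
Take $a=Tf$ and $b=Th_+-Th_-$, and integrate. By \eqref{EL} and \eqref{LpLq},
\begin{align*}
\|Tf^s\|_q^q-\|Tf\|_q^q&\le(q+\epsilon)\int f^{p-1}h_+-(q-\epsilon)\int f^{p-1}h_-+C_\epsilon s^{q/p}\\
&\le 2C\epsilon s+C_\epsilon s^{q/p}.
\end{align*}
Since $q>p$ and $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

The opposite bound does not use the equation.

\begin{prop}\label{prop:lower}
Let $q$ be as in Theorem \ref{thm:main}, and let $f$ be admissible.
\begin{enumerate}
\item[(i)] $\|Tf^s\|_q\ge\|Tf\|_q$ for all $s\ge0$.
\item[(ii)] Suppose that $f$ is bounded below by a positive constant on each compact set, and that
\[
\liminf_{s\downarrow0}s^{-1}\big(\|Tf^s\|_q^q-\|Tf\|_q^q\big)=0 .
\]
Then there is $y_0\in\R$ such that almost every $A_{z,\ell}$ is empty or is an interval with midpoint $y_0$.
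\end{enumerate}
\end{prop}

It rests on an identity whose proof is given in the appendix. Let $(\Omega,\mu)$ be a finite measure space, and let $z_\omega\in\R^k$ and $c_\omega\in\R$ be bounded measurable functions of $\omega$. Let $\psi_\omega\in C^1[0,\infty)$ be a measurable family with uniformly bounded supports and $C^1$ norms. For $(a,b)\in\R\times\R^k$ set
\[
G_t(a,b)=\int_\Omega\psi_\omega\big((a+b\cdot z_\omega-tc_\omega)^2\big)\,d\mu(\omega).
\]
We also use three copies of the variables. For $\ba\in\R^3$ and $\bb\in\R^{3\times k}$, and with $e_1=(1,0,0)$, set
\[
X_\omega=\ba+\bb z_\omega-c_\omega e_1,\qquad \bG(\ba,\bb)=\int_\Omega\psi_\omega(|X_\omega|^2)\,d\mu(\omega).
\]
For $2\le j\le k+2$ let
\[
D_j(\omega_1,\dots,\omega_j)=\sum_{S\subset\{1,\dots,k\},\ |S|=j-2}\Big[\det\big(1,\ z_{\omega_i}^S,\ c_{\omega_i}\big)_{i=1}^j\Big]^2,
\]
where $z^S$ lists the coordinates of $z$ with indices in $S$. In particular $D_2=(c_{\omega_1}-c_{\omega_2})^2$.

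\begin{lem}\label{lem:formula}
Suppose $\psi_\omega\ge0$. Let $\lambda>0$ and $\Phi\in C^{k+2}[0,\infty)$ with $\Phi(0)=0$. Then
\begin{multline}\label{formula}
-\frac{d}{dt}\Big|_{t=1}\iint\Phi(G_t)\,e^{-\lambda|b|^2}\,da\,db
=\frac{2}{\pi^{k+1}}\sum_{j=2}^{k+2}\frac{\lambda^{k+2-j}}{j!}\\
\times\int_{\Omega^j}D_j\iint\Phi^{(j)}(\bG)\prod_{i=1}^j\big(-\psi_{\omega_i}'(|X_{\omega_i}|^2)\big)\,e^{-\lambda|\bb|^2}\,d\ba\,d\bb\,d\mu^{j}.
\end{multline}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\emph{Step 1: planes as graphs.}
Almost every $k$-plane is the graph of an affine function over a $k$-plane $\sigma\subset\R^{n-1}$. Identify $\sigma$ isometrically with $\R^k$, and write the function as $a+b\cdot z$. On this graph $Tf=(1+|b|^2)^{1/2}G(a,b)$, where
\[
G(a,b)=\int_\sigma f(z,a+b\cdot z)\,dz .
\]
The slope $b$ of a random subspace $\theta$ has density $c(1+|b|^2)^{-n/2}$, and $|P_{\theta^\perp}e_n|=(1+|b|^2)^{-1/2}$. So the measure on $\M$ is $c(1+|b|^2)^{-(n+1)/2}\,da\,db\,d\sigma$. Here $d\sigma$ is the invariant measure on $k$-planes in $\R^{n-1}$, a point mass if $k=n-1$.

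Let $\kappa=(n+1-q)/2>0$. Writing $(1+|b|^2)^{-\kappa}$ as a mixture of Gaussians, we obtain
\begin{equation}\label{slices}
\|Tf^s\|_q^q=c\iint I_{\sigma,\lambda}(s)\,e^{-\lambda}\lambda^{\kappa-1}\,d\lambda\,d\sigma,\qquad
I_{\sigma,\lambda}(s)=\iint (G^s)^q e^{-\lambda|b|^2}\,da\,db,
\end{equation}
where $G^s$ is formed from $f^s$. For almost every $(\sigma,\lambda)$ we have $I_{\sigma,\lambda}(0)<\infty$, and the hypotheses on $f$ hold above $\sigma$. Fix such a pair and write $I=I_{\sigma,\lambda}$.

\emph{Step 2: monotonicity.}
Let $B_N$ be the set of $(z,\ell)\in\sigma\times(0,N]$ such that $|z|\le N$ and $A_{z,\ell}$ is contained in $[-N,N]$ and has at most $N$ components. Let $\Omega_N(s)$ be the set of triples $\omega=(z,\ell,J)$, where $(z,\ell)\in B_N$ and $J$ is a component of $A_{z,\ell}(s)$. Give it the finite measure $\mu$ which is $dz\,d\ell$ times counting measure. Denote the entries of $\omega$ by $z_\omega$ and $J_\omega=[c_\omega-r_\omega,c_\omega+r_\omega]$.

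For $0<\epsilon\le1$ let $\chi_\epsilon$ be a smooth, even mollifier, supported in $[-\epsilon,\epsilon]$ and nonincreasing on $[0,\infty)$. Define $\psi_\omega$ by $\one_{J_\omega}*\chi_\epsilon(y)=\psi_\omega((y-c_\omega)^2)$. Then
\[
\psi_\omega'(y^2)=\frac{\chi_\epsilon(r_\omega+y)-\chi_\epsilon(r_\omega-y)}{2y}\le0 ,
\]
and the $\psi_\omega$ satisfy the hypotheses of Lemma \ref{lem:formula}. For $\eta>0$ let $\Phi(u)=(u+\eta)^q-\eta^q$. Our assumption on $q$ gives $\Phi^{(j)}\ge0$ for $2\le j\le k+2$. Put
\[
H^s(a,b)=\int_{B_N}(\one_{A_{z,\ell}(s)}*\chi_\epsilon)(a+b\cdot z)\,dz\,d\ell,\qquad
\tilde I(s)=\iint\Phi(H^s)e^{-\lambda|b|^2}\,da\,db .
\]

Merging does not change an indicator function, so $H^s$ and $\tilde I$ are Lipschitz in $s$. Given $s$ and $(z,\ell)$, no merging occurs for a short time $\delta$ after $s$, and during that time the midpoints are multiplied by $e^{-\delta}$. By dominated convergence, the right derivative of $\tilde I$ at $s$ is therefore the left side of \eqref{formula} for the family $\Omega_N(s)$. Every term on the right side of \eqref{formula} is nonnegative. Keeping only $j=2$, we find
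\begin{equation}\label{pair}
\frac{d\tilde I}{ds^+}\ge\frac{\lambda^k}{\pi^{k+1}}\iint_{\Omega_N(s)^2}(c_\omega-c_{\omega'})^2\,Q(\omega,\omega')\,d\mu\,d\mu\ge0,
\end{equation}
where
\[
Q(\omega,\omega')=\iint\Phi''(\bG)\,|\psi_\omega'(|X_\omega|^2)|\,|\psi_{\omega'}'(|X_{\omega'}|^2)|\,e^{-\lambda|\bb|^2}\,d\ba\,d\bb .
\]
Let $\eta\to0$ and $\epsilon\to0$, using dominated convergence, and then $N\to\infty$, using monotone convergence. Then $\tilde I(s)\to I(s)$ for each $s$. Hence $I(s)\ge I(0)$, and (i) follows from \eqref{slices}.

\emph{Step 3: a lower bound for $Q$.}
Assume now the hypotheses of (ii), and fix $R\ge1$. We show that
\begin{equation}\label{Q}
Q(\omega,\omega')\ge c_1|J_\omega||J_{\omega'}|\qquad\text{if }\omega,\omega'\in\Omega_R(s)\text{ and }|z_\omega-z_{\omega'}|\ge1/R,
\end{equation}
for all large $N$, with $c_1>0$ independent of $s,\epsilon,\eta$ and $N$.

Let $e$ be the unit vector in the direction of $z_\omega-z_{\omega'}$. Write $\bb=\bb_1e^{\mathsf T}+\bb^\perp$ with $\bb_1\in\R^3$ and $\bb^\perp e=0$, and restrict the integral to $|\bb^\perp|\le1$. For fixed $\bb^\perp$, the map $(\ba,\bb_1)\mapsto(X_\omega,X_{\omega'})$ is an affine bijection of $\R^6$ with Jacobian $|z_\omega-z_{\omega'}|^3\le(2R)^3$. On the support of the integrand $|X_\omega|,|X_{\omega'}|\le R+1$. Consequently $|\ba|+|\bb|\le R'$ there, with $R'$ depending only on $R$.

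On this region $\bG$ is bounded below. Indeed, there is $\ell_0>0$ such that $A_{z,\ell}\supset[-R'-1,R'+1]$ for almost all $|z|\le1$ and $\ell<\ell_0$. The same then holds for $A_{z,\ell}(s)$. The component $\tilde\omega$ containing this interval satisfies $|X_{\tilde\omega}|\le R'+|c_{\tilde\omega}|\le r_{\tilde\omega}-1$, so $\psi_{\tilde\omega}(|X_{\tilde\omega}|^2)=1$. For large $N$, the set $B_N$ contains at least half, in measure, of these pairs $(z,\ell)$. Thus $\bG\ge c$, and $\Phi''(\bG)\ge c$ because $q\ge2$.

Finally, an integration by parts gives
\[
\int_{\R^3}|\psi_\omega'(|X|^2)|\,dX=2\pi\int_0^\infty\psi_\omega(y^2)\,dy=\pi|J_\omega| .
\]
This proves \eqref{Q}.

\emph{Step 4: conclusion.}
Define
\[
W_R(s)=\iint_{\Omega_R(s)^2}\one_{\{|z_\omega-z_{\omega'}|\ge1/R\}}\,(c_\omega-c_{\omega'})^2|J_\omega||J_{\omega'}|\,d\mu\,d\mu .
\]
Integrating \eqref{pair}, using \eqref{Q} and passing to the limit, we get $I(s)-I(0)\ge c\int_0^sW_R$. By dominated convergence $W_R(s)\to W_R(0)$ as $s\downarrow0$. So
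\[
\liminf_{s\downarrow0}s^{-1}\big(I(s)-I(0)\big)\ge c\,W_R(0).
\]
By \eqref{slices} and Fatou's lemma, the left side vanishes for almost every $(\sigma,\lambda)$. Since $R$ is arbitrary, for almost every $\sigma$ we have $c_\omega=c_{\omega'}$ for almost every pair of components lying above $\sigma$.

By \eqref{TT} in dimension $n-1$, the measure $dz\,dz'$ on $\sigma\times\sigma$, integrated against $d\sigma$, is $c|z-z'|^{k+1-n}dz\,dz'$ on $\R^{n-1}\times\R^{n-1}$. (For $k=n-1$ this is trivial.) It has the same null sets as Lebesgue measure. Hence almost all components have one and the same midpoint $y_0$. Two disjoint intervals cannot share a midpoint, and (ii) follows.
\end{proof}

\section{Radial solutions}\label{sec:radial}

In this section we prove Theorem \ref{thm:radial}. Radial functions on $\R^n$ are written in the variable $\rho=|x|^2$, and radial functions on $\M$ in the variable $r=|y|^2$. Put $\alpha=k/2$ and $\gamma=(n-k)/2$. Then $T$ and $T^*$ become
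\[
\cI f(r)=c_k\int_r^\infty f(\rho)(\rho-r)^{\alpha-1}\,d\rho,\qquad
\cJ g(\rho)=c_{n,k}\int_0^1g(\rho t)\,t^{\gamma-1}(1-t)^{\alpha-1}\,dt .
\]
The relation between $p$ and $q$ enters through the two identities
\begin{equation}\label{numerology}
(p-1)\beta=\gamma,\qquad (q-1)(\beta-\alpha)=\alpha+\gamma .
\end{equation}

Let $f$ be a radial nonincreasing solution. By Lemma \ref{lem:positive} and Proposition \ref{prop:smooth}, it is positive and locally absolutely continuous on $(0,\infty)$. Put $F=\cI f$, $g=F^{q-1}$ and $U=\cJ g=f^{p-1}$. All four functions are finite, positive and nonincreasing on $(0,\infty)$, and tend to $0$ at infinity. Set
\[
f_1=-f',\qquad f_2=\beta f+\rho f' .
\]

\begin{lem}\label{lem:modes}
For $i=1,2$ and almost every $\rho$,
\begin{equation}\label{modes}
(p-1)\,\rho f^{p-2}f_i=(q-1)\,\cJ\big(rF^{q-2}\,\cI f_i\big).
\end{equation}
\end{lem}

\begin{proof}
Since $f(\rho)=\int_\rho^\infty f_1$ with $f_1\ge0$, Tonelli's theorem gives $F(r)=\int_r^\infty\cI f_1$. So $F$ is locally absolutely continuous and $\cI f_1=-F'$. Tonelli's theorem also gives
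\[
c_k\int_r^\infty f_1(\rho)(\rho-r)^\alpha\,d\rho=\alpha F(r),
\]
that is, $\cI(\rho f_1)=\alpha F-rF'$. Hence $\cI f_2=(\beta-\alpha)F+rF'$. By \eqref{numerology},
\begin{equation}\label{gi}
(q-1)F^{q-2}\cI f_1=-g',\qquad (q-1)F^{q-2}\cI f_2=(\alpha+\gamma)g+rg' .
\end{equation}

In the same way, $g(r)=\int_r^\infty(-g')$ yields $\cJ(rg')=\rho U'$ almost everywhere. At such points
\begin{align*}
\gamma U+\rho U'-\rho^{-1}\cJ\big(r[(\alpha+\gamma)g+rg']\big)
&=c_{n,k}\int_0^1\frac{d}{dt}\Big[t^\gamma(1-t)^\alpha g(\rho t)\Big]\,dt=0 .
\end{align*}
The boundary term at $t=0$ vanishes because $g$ is monotone and $t^{\gamma-1}g(\rho t)$ is integrable near $0$. By \eqref{gi}, the right side of \eqref{modes} is therefore $-\rho U'$ for $i=1$, and $\rho(\gamma U+\rho U')$ for $i=2$. Since $U=f^{p-1}$ and $\gamma=(p-1)\beta$, these equal the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
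Written out, \eqref{modes} says that
\begin{equation}\label{kernel}
\rho^{n/2}f(\rho)^{p-2}f_i(\rho)=\int_0^\infty K(\rho,\rho')f_i(\rho')\,d\rho',
\end{equation}
where
\[
K(\rho,\rho')=C\int_0^{\min(\rho,\rho')}r^\gamma F(r)^{q-2}(\rho-r)^{\alpha-1}(\rho'-r)^{\alpha-1}\,dr
\]
is symmetric and strictly positive. For $i=1$ this is Tonelli's theorem. As $f_1\ge0$ is not identically zero, it follows that $f_1>0$ almost everywhere.

Let $t=f_2/f_1$ and $d\Gamma=K(\rho,\rho')f_1(\rho)f_1(\rho')\,d\rho\,d\rho'$. By \eqref{kernel} with $i=1$,
\begin{align*}
\iint(1+|t(\rho)|)\,d\Gamma&=\int_0^\infty\rho^{n/2}f^{p-2}f_1\,(f_1+|f_2|)\,d\rho\\
&\le C\int_{\R^n}\Big(f^p+(1+|x|^2)|\nabla f^{p/2}|^2\Big)\,dx ,
\end{align*}
which is finite by Proposition \ref{prop:smooth}. By the symmetry of $\Gamma$, this also gives the absolute convergence needed for \eqref{kernel} when $i=2$.

The two equations \eqref{kernel} imply that
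\[
\int K(\rho,\rho')f_1(\rho')\big(t(\rho)-t(\rho')\big)\,d\rho'=0
\]
for almost every $\rho$. Multiply by $f_1(\rho)\arctan t(\rho)$, integrate, and symmetrize. The result is
\[
\iint\big(t(\rho)-t(\rho')\big)\big(\arctan t(\rho)-\arctan t(\rho')\big)\,d\Gamma=0 .
\]
So $t$ equals a constant $\tau$ almost everywhere, which means that $(\tau+\rho)f'=-\beta f$. Since $f>0>f'$, we have $\tau\ge0$ and $f=c(\tau+\rho)^{-\beta}$. No pure power belongs to $L^p(\R^n)$, so $\tau>0$.
\end{proof}

\section{Rearrangement when $q<2$}\label{sec:small}

For $t>0$ and $u\ge0$ put
\[
\Phi_t(u)=\tfrac12\min(u,t)^2+t\,(u-t)_+ .
\]
These functions generate the powers between $1$ and $2$:
\begin{equation}\label{mixture}
u^q=q(q-1)(2-q)\int_0^\infty\Phi_t(u)\,t^{q-3}\,dt,\qquad 1<q<2 .
\end{equation}
To see this, differentiate twice in $u$. We prove the rearrangement inequality for each $\Phi_t$ separately.

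\begin{prop}\label{prop:huber}
Let $k\in\{1,2\}$ and $k<n$. If $f\ge0$ is bounded and compactly supported, then for every $t>0$
\[
\int_{\M}\Phi_t(Tf)\le\int_{\M}\Phi_t(Tf^*).
\]
\end{prop}

The first step is to realize a truncation of $Tf^*$ on $\R^n$.

\begin{lem}\label{lem:split}
Under the same hypotheses, $f^*=g+h$ with $g,h\ge0$, $Tg=(Tf^*-t)_+$ and $Th=\min(Tf^*,t)$.
\end{lem}

\begin{proof}
We use the variables of Section \ref{sec:radial}. The function $F_0=Tf^*$ is continuous, nonincreasing and compactly supported. If $F_0\le t$, take $g=0$. Otherwise choose $r_0$ with $F_0(r_0)=t$. It suffices to find $0\le g\le f^*$ with $Tg=(F_0-t)_+$.

If $k=2$, then $F_0(r)=\pi\int_r^\infty f^*$, and $g=f^*\one_{\{\rho<r_0\}}$ works. If $k=1$, then $F_0(r)=\int_r^\infty f^*(\rho)(\rho-r)^{-1/2}d\rho$. Let $\nu$ be the positive measure $-dF_0$, and for $0<R\le\infty$ put
\[
g_R(\rho)=\frac1\pi\int_{(\rho,R)}(r'-\rho)^{-1/2}\,d\nu(r').
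\]
Since $\int_r^{r'}(r'-\rho)^{-1/2}(\rho-r)^{-1/2}d\rho=\pi$, we have $Tg_R(r)=\nu((r,R))$. In particular $Tg_\infty=F_0$. Thus $g_\infty\in L^1$, and $g_\infty=f^*$ because $T$ is injective on $L^1$. Take $g=g_{r_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:huber}]
Let $v=\min(Tf,t)$ and $U=T^*v$. Then $0\le U\le t$, since $T^*$ is an average. Also $v\in L^2$, so $U\in L^{2n/(n-k)}$ by the dual of \eqref{LpLq} with $q=2$.

Put $\|U\|_+^2=c_0^{-1}\int|\hat U|^2|\xi|^k\,d\xi$. By \eqref{TT}, this norm is dual to $\varphi\mapsto\|T\varphi\|_2$. As $|\int\varphi U|\le\|T\varphi\|_2\|v\|_2$ for all Schwartz functions $\varphi$, we have $\|U\|_+\le\|v\|_2$. For $k=1,2$, the norm $\|\cdot\|_+$ is a multiple of the $\dot H^{1/2}$ or the $\dot H^1$ norm. Neither increases under symmetric decreasing rearrangement \cite[Lemma 7.17]{LL}. Hence
\[
0\le U^*\le t,\qquad \|U^*\|_+\le\|v\|_2 .
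\]

We have $\Phi_t(Tf)=v\,Tf-\frac12v^2$. The Hardy--Littlewood inequality and Lemma \ref{lem:split} now give
\begin{align*}
\int\Phi_t(Tf)=\int fU-\tfrac12\|v\|_2^2
&\le\int gU^*+\int hU^*-\tfrac12\|v\|_2^2\\
&\le t\int g+\|Th\|_2\|v\|_2-\tfrac12\|v\|_2^2\\
&\le t\int Tg+\tfrac12\|Th\|_2^2=\int\Phi_t(Tf^*).\qedhere
\end{align*}
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is a solution. Here $q\ge2$, so by Lemma \ref{lem:positive} and Proposition \ref{prop:upper} the hypotheses of Proposition \ref{prop:lower}(ii) hold. The same is true for every rotation of $f$. Hence for each unit vector $e$ there is $y_0(e)$ such that $f$ is symmetric about the hyperplane $x\cdot e=y_0(e)$, and nonincreasing as one moves away from it in the directions $\pm e$.

Translate $f$ so that $y_0(e)=0$ for the coordinate vectors. Then $f$ is even, so for each $e$ it is also symmetric about $x\cdot e=-y_0(e)$. If $y_0(e)\ne0$, then $f$ is periodic, which is impossible for a nonzero element of $L^p$. Thus $f$ is invariant under every reflection fixing the origin. It is therefore radial and nonincreasing, and Theorem \ref{thm:radial} applies.
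\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rearr}]
Integer exponents are covered by \cite{C84,BL}.

For (a), let $1<q<2$. Proposition \ref{prop:huber} and \eqref{mixture} give \eqref{rearr} for $f_j=\min(f,j)\one_{\{|x|\le j\}}$. Since $f_j\uparrow f$ and $f_j^*\le f^*$, it holds for $f$.

For (b), let $k+1\le q<n+1$, and let $S$ be Steiner symmetrization in the last variable. A nonnegative step function $f$ is admissible, and $f^s\to Sf$ in $L^p$ as $s\to\infty$. Proposition \ref{prop:lower}(i) gives $\|Tf\|_q\le\|TSf\|_q$. Since $S$ is continuous on $L^p$, this extends to all nonnegative $f\in L^p$. By rotation it holds in every direction. A suitable sequence of successive Steiner symmetrizations of $f$ converges to $f^*$ in $L^p$ \cite{Volcic}, and \eqref{rearr} follows from \eqref{LpLq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Appendix A]{F25}, inequality \eqref{LpLq} has a radial nonincreasing extremizer whenever \eqref{rearr} holds. The theorem there is stated for integer $q$; as noted there, integrality is used only to obtain \eqref{rearr}. A multiple of this extremizer is a solution. By Theorem \ref{thm:radial} it is \eqref{bubble}, up to dilation and a constant factor. The last assertion then follows from Theorem \ref{thm:main}.
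\end{proof}

\appendix

\section{Proof of the monotonicity formula}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
We first prove an identity for products. Let $N\ge1$, and let $(z_i,c_i,\psi_i)$ be given for $1\le i\le N$. Write $X_i=\ba+\bb z_i-c_ie_1$. For $E\subset\{1,\dots,N\}$ with $|E|=j$, let $D_E$ be the value of $D_j$ on the data indexed by $E$. We claim that
\begin{multline}\label{product}
-\frac{d}{dt}\Big|_{t=1}\iint\prod_{i=1}^N\psi_i\big((a+b\cdot z_i-tc_i)^2\big)\,e^{-\lambda|b|^2}\,da\,db\\
=\frac2{\pi^{k+1}}\sum_{2\le|E|\le k+2}\lambda^{k+2-|E|}D_E\iint\prod_{i\in E}\big(-\psi_i'(|X_i|^2)\big)\prod_{i\notin E}\psi_i(|X_i|^2)\,e^{-\lambda|\bb|^2}\,d\ba\,d\bb .
\end{multline}

Suppose first that $\psi_i(\rho)=e^{-\nu_i\rho}$ with $\nu_i>0$. Consider the quadratic form
\[
Q(a,b,t)=\lambda|b|^2+\sum_i\nu_i(a+b\cdot z_i-tc_i)^2
\]
on $\R^{k+2}$. Let $\tilde M$ be its matrix, and let $M$ be the matrix of its restriction to $t=0$, which is positive definite. Completing the square,
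\[
Z(t):=\iint e^{-Q(a,b,t)}\,da\,db=\frac{\pi^{(k+1)/2}}{\sqrt{\det M}}\exp\Big(-t^2\,\frac{\det\tilde M}{\det M}\Big).
\]
Therefore
\[
-Z'(1)=2\,\frac{\det\tilde M}{\det M}\,Z(1)=\frac{2\det\tilde M}{\pi^{k+1}}\,Z(1)Z(0)^2 .
\]
Taking the three rows of $(\ba,\bb)$ as the variables in the three factors, we have
\[
Z(1)Z(0)^2=\iint\prod_ie^{-\nu_i|X_i|^2}\,e^{-\lambda|\bb|^2}\,d\ba\,d\bb .
\]
The form $Q$ is a weighted sum of squares of the $k$ coordinates of $b$ and of $N$ further linear forms. By the Cauchy--Binet formula,
\[
\det\tilde M=\sum_{2\le|E|\le k+2}\lambda^{k+2-|E|}D_E\prod_{i\in E}\nu_i .
\]
Since $\nu_ie^{-\nu_i\rho}=-\psi_i'(\rho)$, this proves \eqref{product} for exponentials.

Both sides of \eqref{product} are linear in each $\psi_i$, and continuous for the norm $\sup_\rho e^\rho(|\psi|+|\psi'|)$. A compactly supported $\psi\in C^1[0,\infty)$ has the form $\zeta(e^{-\rho})$, with $\zeta\in C^1[0,1]$ and $\zeta(0)=0$. Approximate $\zeta$ in $C^1$ by polynomials without constant term. This approximates $\psi$, in the above norm, by linear combinations of exponentials. So \eqref{product} holds for all such $\psi_i$.

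Now integrate \eqref{product} over $\Omega^N$. There are $\binom Nj$ sets $E$ of size $j$, and $\binom Nj\bG^{N-j}=\Phi^{(j)}(\bG)/j!$ for $\Phi(u)=u^N$. This gives \eqref{formula} for every polynomial $\Phi$ with $\Phi(0)=0$.

Finally, $G_t$ and $\bG$ take values in a fixed compact interval. The left side of \eqref{formula} equals $-\iint\Phi'(G_1)\,\partial_tG_t|_{t=1}\,e^{-\lambda|b|^2}\,da\,db$. On each side, the factors multiplying the derivatives of $\Phi$ are absolutely integrable. So both sides are continuous in $\Phi$ for the $C^{k+2}$ norm on that interval, and the Weierstrass theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Baernstein II and M. Loss, \emph{Some conjectures about $L^p$ norms of $k$-plane transforms}, Rend. Sem. Mat. Fis. Milano 67 (1997), 9--26.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006), 261--302.

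\bibitem{BC} K. Bezdek and R. Connelly, \emph{Pushing disks apart: the Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math. 553 (2002), 221--236.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{Brock} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995), 25--48.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019), 889--977.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{C84} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. 33 (1984), 891--910.

\bibitem{C14} M. Christ, \emph{Extremizers of a Radon transform inequality}, in Advances in Analysis: The Legacy of Elias M. Stein, Princeton Math. Ser. 50, 2014; arXiv:1106.0719.

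\bibitem{CX} M. Christ and Q. Xue, \emph{Smoothness of extremizers of a convolution inequality}, J. Math. Pures Appl. 97 (2012), 120--141.

\bibitem{Drouot} A. Drouot, \emph{Sharp constant for a $k$-plane transform inequality}, Anal. PDE 7 (2014), 1237--1252.

\bibitem{Drury} S. W. Drury, \emph{Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms}, Illinois J. Math. 28 (1984), 495--512.

\bibitem{F16} T. C. Flock, \emph{Uniqueness of extremizers for an endpoint inequality of the $k$-plane transform}, J. Geom. Anal. 26 (2016), 570--602.

\bibitem{F25} T. C. Flock, \emph{Smoothness of extremizers for certain inequalities of the Radon transform}, arXiv:2508.00783.

\bibitem{Gal} Y. Galanos, \emph{Euler--Lagrange flow monotonicity for the Radon transform}, arXiv:2610.39818.

\bibitem{Helgason} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

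\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Mattila} P. Mattila, \emph{Orthogonal projections, Riesz capacities, and Minkowski content}, Indiana Univ. Math. J. 39 (1990), 185--198.

\bibitem{MSY} E. Milman, S. Shabelman and A. Yehudayoff, \emph{Fixed and periodic points of the intersection body operator}, arXiv:2408.08171.

\bibitem{OS} D. M. Oberlin and E. M. Stein, \emph{Mapping properties of the Radon transform}, Indiana Univ. Math. J. 31 (1982), 641--650.

\bibitem{Rogers} C. A. Rogers, \emph{A single integral inequality}, J. London Math. Soc. 32 (1957), 102--108.

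\bibitem{Volcic} A. Vol\v{c}i\v{c}, \emph{Random Steiner symmetrizations of sets and functions}, Calc. Var. Partial Differential Equations 46 (2013), 555--569.

\end{thebibliography}

\end{document}
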